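\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H^{d-1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weakto}{\Rightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The phase diagram of the operator-scaling random ball model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the limit theorem of Bierm\'e, Durieu and Wang for the operator-scaling random ball model to all admissible exponents of the radii. For an arbitrary bounded grain, the three known zoom-in limit theorems hold if and only if a fractional perimeter of the grain is finite. For grains of finite perimeter, the remaining exponents lead to stable and Poisson fields built on half-spaces. When the boundary of the grain has finite upper Minkowski content, we find all scaling limits, for every intensity and every normalization.
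\end{abstract}

\maketitle

\section{Introduction}

Placing weighted sets of power-law size at the points of a Poisson process is one of the most direct ways to produce self-similar random fields. The large-scale (zoom-out) limits of such random ball models were found by Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS}, and their small-scale (zoom-in) behavior was studied by Bierm\'e and Estrade \cite{BE}. The two scalings were unified in \cite{BEK}, and heavy-tailed weights were added in \cite{BD}. Variants include anisotropic grains \cite{PS,AS} and determinantal centers \cite{BCG}.

Our starting point is the model of Bierm\'e, Durieu and Wang \cite{BDW}. There a ball is a set $x+r^EB$, where the grain $B\subset\Rd$ has finite perimeter and $E$ is a matrix with trace $q$, whose eigenvalues have smallest real part $a>0$. The radii have a density of order $r^{-1-\beta}$ and are multiplied by $\rho$. The centers have intensity $\lambda$, and the weights are attracted to an $\alpha$-stable law. One zooms in ($\rho\to\infty$) if $\beta<q$, and out ($\rho\to0$) if $\beta>q$. The regime is called dense, intermediate or sparse according as $\lambda\rho^\beta$ tends to infinity, to a positive constant or to zero.

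On the zoom-in side, the main theorem of that paper \cite[Theorem~3.11]{BDW} gives the dense and intermediate limits for $q-a<\beta<q$, and the sparse limit in the smaller range $q^2/(q+a)<\beta<q$. Three questions remain. Is the second threshold genuine? What regularity of $B$ is needed? What happens for $\beta\le q-a$? To our knowledge the first and the third have been open even for Euclidean balls; Breton and Dombry \cite[Section~2.1]{BD} suspect that their space of test measures is trivial for $\beta\le d-1$. We address all three.

First, we let $B$ be any bounded Borel set of positive measure. Each of the three zoom-in limit theorems then holds if and only if a certain fractional perimeter of $B$ is finite (Theorem~\ref{thm:A}). For sets of finite perimeter this means $\beta>q-a$. Thus the threshold $q^2/(q+a)$ can be lowered to $q-a$, and no further.

Second, we treat $\beta\le q-a$. The fluctuations now come from the almost flat boundaries of the largest balls, and the limits are fields of L\'evy--Chentsov type (Theorem~\ref{thm:B}). Jordan blocks of $E$ produce logarithmic factors, and non-real eigenvalues can make the law oscillate. At low intensity a stable white noise reappears, under a rate condition which is necessary and sufficient (Theorem~\ref{thm:C}). This last result assumes that $\partial B$ has finite upper Minkowski content, as it does for convex bodies and Lipschitz domains, and we show that it is false for general sets of finite perimeter. Under the same assumption, after adding the missing zoom-out cases, we obtain the list of all possible limits (Theorem~\ref{thm:summary}). For rougher grains we do not claim a complete list.

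Two geometric estimates drive the proofs. Lemma~\ref{lem:box} adapts the covering by balls of density $1/2$ that underlies Gustin's boxing inequality \cite{Gu} and its fractional version \cite{PoS}. Lemma~\ref{lem:blow} is a first-order expansion for nonlinear functionals of a mollified indicator function. Related expansions appear in \cite{Ga,KR,ELT}; we need one that is uniform as the mollifier degenerates.

Section~\ref{sec:back} describes the model and the regimes, and Section~\ref{sec:limits} contains the limit theorems. The new fields are examined in Section~\ref{sec:prop}. Section~\ref{sec:comments} shows that two hypotheses cannot be dropped. The theorems are proved in Section~\ref{sec:proofs}.

In estimates, $c$ and $C$ are positive constants whose values may change. We write $|S|$ for the Lebesgue measure of a set, $A^*$ for the transpose of a matrix, and $\|f\|_p$ for the $L^p$ norm.

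\section{Background and definitions}\label{sec:back}

\subsection{Generalized random fields}
Let $\cS$ be the real Schwartz space on $\Rd$ and $\cS_1$ the subspace of functions with integral zero. Every $f\in\cS_1$ is the divergence of a Schwartz vector field. The compactly supported elements of $\cS_1$ form a dense subspace $\cD_1$. A generalized random field is a random element $X$ of $\cS'$ or $\cS_1'$. Ours are infinitely divisible, and we specify them by their exponents $\Psi_X$, where $\E e^{iX(f)}=\exp\Psi_X(f)$. We use the following form of the theorems of Minlos and L\'evy; see \cite{Fe} and \cite[Section~2.1]{BDW}.

\begin{Thm}\label{thm:levy}
A sequence of generalized random fields converges in distribution, for the weak or equivalently the strong topology, if and only if the characteristic functionals converge pointwise to a functional that is continuous at $0$. This functional is then the characteristic functional of the limit.
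\end{Thm}

We also use a standard fact. If a sequence of infinitely divisible laws on $\R$ is tight, then their L\'evy measures $\nu_k$ satisfy
\begin{equation}\label{eq:tight}
\sup_k\nu_k(|x|>R)<\infty\ \text{ for all }R>0,\qquad \lim_{R\to\infty}\sup_k\nu_k(|x|>R)=0.
\end{equation}

\subsection{The random ball model}
Let $E$ be a real $d\times d$ matrix whose eigenvalues have positive real parts. Let $a$ be the smallest of these real parts and $q=\operatorname{tr}E$. Let $B$ be a bounded Borel set with $v_B=|B|>0$, and put
\[
T_rf(x)=\int_{x+r^EB}f(y)\,dy .
\]
The following assumptions on the radii and weights, taken from \cite{BDW}, are in force throughout. The radii are governed by a measure $F(ds)=p(s)\,ds$ on $(0,\infty)$ such that, for some real $\beta\ne q$ and some $C_\beta>0$,
\begin{equation}\label{eq:F}
\int_0^\infty s^qF(ds)<\infty,\qquad p(s)\sim C_\beta s^{-1-\beta}\quad
\begin{cases}\text{as }s\to0&\text{if }\beta<q,\\ \text{as }s\to\infty&\text{if }\beta>q.\end{cases}
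\end{equation}
The value $\beta=q$ is incompatible with the first condition. For $\beta>q$ we take $F$ finite, whereas for $0\le\beta<q$ it is necessarily infinite. The weights are distributed as an integrable random variable $M$ with law $G$. For some $\alpha\in(1,2]$, $\sigma>0$ and $b\in[-1,1]$,
\begin{equation}\label{eq:G}
\phi(t):=\E(e^{itM}-1-itM)\sim\psi(t):=-\sigma^\alpha|t|^\alpha\Big(1-ib\operatorname{sign}(t)\tan\frac{\pi\alpha}2\Big)\quad\text{as }t\to0.
\end{equation}
This is the form in which attraction to a stable law is used in \cite{BD,BDW}. Both $\phi$ and $\psi$ are $C^1$. Moreover $\phi$ is Lipschitz, $\re\phi\le0$ and $|\phi(t)|\le C(|t|\wedge|t|^\alpha)$.

Let $F_\rho$ be the image of $F$ under $s\mapsto\rho s$, and let $\mathcal N_\rho$ be a Poisson random measure with intensity $\lambda\,dx\,F_\rho(dr)\,G(dm)$. The random ball field and its centered version are
\[
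X_\rho(f)=\int mT_rf(x)\,\mathcal N_\rho(dx,dr,dm),\qquad Y_\rho=X_\rho-\E X_\rho .
\]
They are random elements of $\cS'$ by \cite[Proposition~2.3]{BDW}, whose proof uses no regularity of $B$. The exponent of $Y_\rho$ is
\begin{equation}\label{eq:Psi}
\Psi_\rho(f)=\lambda\int_0^\infty\!\!\int_\Rd\phi(T_rf(x))\,dx\,F_\rho(dr).
\end{equation}
When $\beta<q$, we fix $\delta\in(0,1)$ such that
\begin{equation}\label{eq:delta}
\tfrac12C_\beta s^{-1-\beta}\le p(s)\le2C_\beta s^{-1-\beta},\qquad 0<s\le\delta.
\end{equation}

\subsection{Regularity of the grain}
The set $U=\{x:\int_0^1|s^Ex|^2\,ds/s<1\}$ is an open centered ellipsoid, and $t^EU$ increases with $t$. Let $\tau(x)=\inf\{t>0:x\in t^EU\}$. For $\beta<q$, define
\[
\Per_\beta(B)=\int_B\int_{\Rd\setminus B}\tau(x-y)^{\beta-2q}\,dx\,dy\in(0,\infty].
\]
When $E$ is the identity $I$, this is a multiple of the fractional perimeter of order $d-\beta$, as in \cite{CRS}.

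We recall what we need about the classical perimeter $\Per(B)$; see \cite[Chapter~3]{AFP} and \cite{Ga}. It is finite if and only if $|B\triangle(B+h)|\le C|h|$ for all $h$. In that case the reduced boundary $\partial^*B$ has finite $\cH$-measure and carries an outer unit normal $\nu$, for which the Gauss--Green formula holds. By De Giorgi's theorem, for every $z\in\partial^*B$,
\begin{equation}\label{eq:DG}
\ind_B(z+\eps\,\cdot)\to\ind_{\{\ip{\cdot}{\nu(z)}<0\}}\quad\text{in }L^1_{\rm loc}\text{ as }\eps\downarrow0.
\end{equation}

Our strongest condition is that $\partial B$ has finite upper Minkowski content:
\begin{equation}\label{eq:M}
|\{x:\operatorname{dist}(x,\partial B)\le\eps\}|\le C\eps,\qquad 0<\eps\le1.\tag{M}
\end{equation}
It implies $\Per(B)<\infty$, since $B\triangle(B+h)$ lies within distance $|h|$ of $\partial B$.

\subsection{Scalings and regimes}
All limits are taken along an arbitrary sequence of pairs $(\rho,\lambda)$, whose index is omitted. If $\beta<q$, then $\rho\to\infty$ and we work in $\cS_1'$. If $\beta>q$, then $\rho\to0$ and we work in $\cS'$. Put
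\[
u=\lambda\rho^\beta,\qquad\gamma=\beta/q.
\]
The number of balls with radius of order one that meet a unit window is of order $u$.

Much larger balls are described by the behavior of $r^{-E}$ as $r\to\infty$. Let $\Pi$ be the spectral projection of $E$ associated with the eigenvalues of real part $a$. The Jordan decomposition gives $E\Pi=a\Pi+K+N$, where $K=K\Pi$ is semisimple with purely imaginary spectrum, $N=N\Pi$ is nilpotent, and the three terms commute. Let $\ell\ge1$ be the least integer with $N^\ell=0$, and set
\[
Q=\frac{(-N)^{\ell-1}\Pi}{(\ell-1)!}\ne0,\qquad\zeta(r)=r^{-a}(1+\log r)^{\ell-1}.
\]
The closure $\T$ of $\{r^{-K}:r>0\}$ is a compact abelian group. It is trivial when the eigenvalues of real part $a$ are real. Since $r^{-E}\Pi=r^{-a}r^{-K}r^{-N}\Pi$,
\begin{equation}\label{eq:jordan}
r^{-E}=\zeta(r)\big(r^{-K}Q+o(1)\big)\ \text{ as }r\to\infty,\qquad \|r^{-E}\|\asymp\zeta(r)\ \text{ for }r\ge1.
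\end{equation}
For $\beta\le q-a$, the regimes are determined not by $u$ but by
\[
w=\begin{cases}\lambda\rho^{q-a}(\log\rho)^{\ell-1}&\text{if }\beta<q-a,\\ \lambda\rho^{q-a}(\log\rho)^{\ell}&\text{if }\beta=q-a.\end{cases}
\]
For a regular grain, $w$ is the order of the number of large balls whose boundary crosses the window. Note that $w/u\to\infty$.

\section{Scaling limits}\label{sec:limits}
In each regime we first give the exponents of the limit fields and then state the convergence. The existence of these fields is part of the conclusions.

\subsection{Dense, intermediate and sparse regimes}
The three limits found in \cite{BDW} have the following exponents, where $c>0$ and $\gamma\in(0,1)\cup(1,\alpha)$:
\begin{align*}
\Psi_{Z^E_{\alpha,\beta}}(f)&=C_\beta\int_0^\infty\!\!\int_\Rd\psi(T_rf(x))\,dx\,\frac{dr}{r^{1+\beta}},\\
\Psi_{J^E_{c,\beta}}(f)&=c\,C_\beta\int_0^\infty\!\!\int_\Rd\phi(T_rf(x))\,dx\,\frac{dr}{r^{1+\beta}},\\
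\Psi_{Z^{(1)}_\gamma}(f)&=\frac{C_\beta v_B^\gamma\,\Gamma(-\gamma)}q\int_\Rd\E\big[(-iMf(x))^\gamma\big]\,dx .
\end{align*}
The last formula uses the principal branch and defines a $\gamma$-stable white noise.

\begin{Thm}\label{thm:A}
Let $\beta<q$ and let $B$ be any bounded Borel set of positive measure. If $\Per_\beta(B)<\infty$, then $\beta>q-a\ge0$ and, in $\cS_1'$,
\begin{enumerate}
\item[(i)] $u^{-1/\alpha}Y_\rho\weakto Z^E_{\alpha,\beta}$ if $u\to\infty$;
\item[(ii)] $Y_\rho\weakto J^E_{c,\beta}$ if $u\to c\in(0,\infty)$;
\item[(iii)] $u^{-1/\gamma}Y_\rho\weakto Z^{(1)}_\gamma$ if $u\to0$.
\end{enumerate}
Conversely, if $\Per_\beta(B)=\infty$, there is $f_0\in\cD_1$ at which the normalized fields are not tight. This is so for every choice of $\lambda$ in (i) and (ii) and, when $\beta>0$, for some choice of $\lambda$ in (iii).

If $B$ has finite perimeter, then $\Per_\beta(B)<\infty$ exactly when $\beta>q-a$.
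\end{Thm}

\begin{Rem}
For intervals of the line and $E=1$, the range in (iii) grows from $(1/2,1)$ to $(0,1)$. For discs in the plane and $E=I$, it grows from $(4/3,2)$ to $(1,2)$. Fractal grains are covered too: if $E=I$, then $\Per_\beta(B)<\infty$ as soon as $\beta$ exceeds the upper box dimension of $\partial B$.
\end{Rem}

\subsection{Half-space regimes}
Let $\Per(B)<\infty$ and $\beta\le q-a$. We define a finite measure $\pi$ on $\T$ as follows.
\begin{itemize}
\item If $\beta=q-a$, then $\pi$ is $C_\beta/\ell$ times the Haar probability measure.
\item If $\beta<q-a$, we assume that
\begin{equation}\label{eq:Theta}
\rho^{-K}\to\Theta\in\T,
\end{equation}
and $\pi$ is the image of $s^{q-a}F(ds)$ under $s\mapsto\Theta s^{-K}$.
\end{itemize}
Condition \eqref{eq:Theta} is void when $K=0$, and it always holds along a subsequence. Let $\mu$ be the image of $\pi\otimes\cH|_{\partial^*B}$ under $(A,z)\mapsto(AQ)^*\nu(z)$. This is a finite measure with compact support in $\Rd$. For $f\in\cS_1$, write
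\[
Hf(\xi,t)=\int_{\{y\,:\,\ip y\xi<t\}}f(y)\,dy,\qquad \xi\in\Rd,\ t\in\R,
\]
and define
\[
\Psi_{Z^\mu_\alpha}(f)=\int_\Rd\!\int_\R\psi(Hf(\xi,t))\,dt\,\mu(d\xi),\qquad
\Psi_{J^\mu_c}(f)=c\int_\Rd\!\int_\R\phi(Hf(\xi,t))\,dt\,\mu(d\xi).
\]

\begin{Thm}\label{thm:B}
Let $\Per(B)<\infty$ and $\beta\le q-a$, and assume \eqref{eq:Theta} if $\beta<q-a$. Then, in $\cS_1'$,
\begin{enumerate}
\item[(i)] $w^{-1/\alpha}Y_\rho\weakto Z^\mu_\alpha$ if $w\to\infty$;
\item[(ii)] $Y_\rho\weakto J^\mu_c$ if $w\to c\in(0,\infty)$.
\end{enumerate}
Neither limit is deterministic.
\end{Thm}

\subsection{Sparse regime below the threshold}
When $w\to0$, the boundaries of large balls leave every bounded window. The tails of a Schwartz function may still detect them. The condition that prevents this is
\begin{equation}\label{eq:rate}
w=O(u^\eps)\quad\text{for some }\eps>0.
\end{equation}
It says that $w$ is bounded by a negative power of $\rho$ if $\beta<q-a$, and by a negative power of $\log\rho$ if $\beta=q-a$.

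\begin{Thm}\label{thm:C}
Assume \eqref{eq:M}, $\beta\le q-a$ and $w\to0$.
\begin{enumerate}
\item[(i)] If $\beta>0$, then $u^{-1/\gamma}Y_\rho(f)\weakto Z^{(1)}_\gamma(f)$ for all $f\in\cD_1$. The convergence $u^{-1/\gamma}Y_\rho\weakto Z^{(1)}_\gamma$ holds in $\cS_1'$ if and only if \eqref{eq:rate} holds.
\item[(ii)] If $\beta\le0$, or if \eqref{eq:rate} fails, then for any constants $n'>0$ the only possible limit of $Y_\rho/n'$ in $\cS_1'$ is $0$.
\end{enumerate}
\end{Thm}

\subsection{Remaining zoom-out regimes}
Define an $\alpha$-stable white noise and a compensated Poisson white noise by
\[
\Psi_{Z^{(2)}_\alpha}(f)=\int_\Rd\psi(f(x))\,dx,\qquad\Psi_{J^F_c}(f)=c\int_0^\infty\!\!\int_\Rd\phi(v_Bs^qf(x))\,dx\,F(ds).
\]
Put $s_*=\rho^{-1}\wedge\lambda^{1/(\alpha q)}$ and $\Sigma=\int_0^{s_*}s^{\alpha q}F(ds)$. As $s_*\to\infty$, $\Sigma$ converges if $\beta>\alpha q$, and $\Sigma\sim C_\beta\log s_*$ if $\beta=\alpha q$.

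\begin{Thm}\label{thm:D}
Let $\beta>q$ and let $B$ be any bounded Borel set of positive measure. In $\cS'$,
\begin{enumerate}
\item[(i)] $Y_\rho/\big(v_B\rho^q(\lambda\Sigma)^{1/\alpha}\big)\weakto Z^{(2)}_\alpha$ if $\beta\ge\alpha q$ and $\lambda\to\infty$;
\item[(ii)] $\rho^{-q}Y_\rho\weakto J^F_c$ if $\lambda\to c\in(0,\infty)$;
\item[(iii)] every limit of $Y_\rho/n'$, for any constants $n'>0$, is deterministic if $\lambda\to0$.
\end{enumerate}
\end{Thm}

For $\beta>\alpha q$, part (i) is proved in \cite{BD} for Euclidean balls, and in \cite{BDW} under the extra condition $u\to0$.

\subsection{Summary}
Together with the zoom-out limits of \cite{BDW} for $q<\beta<\alpha q$, these results give the whole diagram.

\begin{Thm}\label{thm:summary}
Assume \eqref{eq:M}. Then $Y_\rho/n$ converges in each of the following cases, where $c\in(0,\infty)$. In the first two lines, \eqref{eq:Theta} is assumed if $\beta<q-a$.
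\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
\text{exponent}&\text{intensity}&n&\text{limit}\\ \hline
\beta\le q-a&w\to\infty&w^{1/\alpha}&Z^\mu_\alpha\\
\beta\le q-a&w\to c&1&J^\mu_c\\
0<\beta\le q-a&w\to0\text{ and }\eqref{eq:rate}&u^{1/\gamma}&Z^{(1)}_\gamma\\ \hline
q-a<\beta<\alpha q,\ \beta\ne q&u\to\infty&u^{1/\alpha}&Z^E_{\alpha,\beta}\\
q-a<\beta<\alpha q,\ \beta\ne q&u\to c&1&J^E_{c,\beta}\\
q-a<\beta<q&u\to0&u^{1/\gamma}&Z^{(1)}_\gamma\\
q<\beta<\alpha q&u\to0,\ \lambda\to\infty&u^{1/\gamma}&Z^{(1)}_\gamma\\ \hline
\beta\ge\alpha q&\lambda\to\infty&v_B\rho^q(\lambda\Sigma)^{1/\alpha}&Z^{(2)}_\alpha\\
\beta>q&\lambda\to c&\rho^q&J^F_c
\end{array}
\]
Conversely, for every $\beta\ne q$ and every choice of $\lambda$ and of constants $n'>0$, any non-deterministic limit of $Y_\rho/n'$ has the law of a positive multiple of one of these fields.
\end{Thm}

\section{Properties of the limit fields}\label{sec:prop}
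We only discuss the half-space fields. Let $(Z,\Phi)$ be $(Z^\mu_\alpha,\psi)$ or $(J^\mu_c,c\phi)$. Let $\mathcal M$ be the independently scattered random measure on $\Rd\times\R$ such that $\int k\,d\mathcal M$ has exponent $\iint\Phi(k)\,dt\,d\mu$. Set
\[
\widehat Z(y)=\int k_y\,d\mathcal M,\qquad k_y(\xi,t)=\ind_{\{\ip y\xi<t\}}-\ind_{\{0<t\}}.
\]

\begin{Prop}\label{prop:prop}
\begin{enumerate}
\item[(i)] $Z$ is shift-invariant. Moreover $Z^\mu_\alpha(s^{-d}f(\cdot/s))$ has the law of $s^{1/\alpha}Z^\mu_\alpha(f)$ for all $s>0$.
\item[(ii)] $Z$ has the law of $f\mapsto\int\widehat Z(y)f(y)\,dy$ on $\cS_1$, and $\widehat Z(y)$ depends on $y$ only through $Qy$.
\item[(iii)] The law of $Z$ determines the function $h_\mu(y)=\int|\ip y\xi|\,\mu(d\xi)$, given $\Phi$.
\end{enumerate}
\end{Prop}

\begin{proof}
A shift of $f$ translates $Hf(\xi,\cdot)$, and the dilation in (i) turns $Hf(\xi,t)$ into $Hf(\xi,t/s)$. This gives (i).

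Since $|\Phi(t)|\le C|t|^\alpha$ with $\alpha>1$, the identity $\E|X|=\frac2\pi\int_0^\infty(1-\re\E e^{i\theta X})\theta^{-2}d\theta$ shows that $k\mapsto\int k\,d\mathcal M$ is bounded from $L^\alpha(\mu\otimes dt)$ to $L^1(\mathbb P)$. The map $y\mapsto k_y$ is continuous into $L^\alpha$, with norm $O(|y|^{1/\alpha})$. The two integrals therefore commute, and $\int k_yf(y)\,dy=Hf$ for $f\in\cS_1$. As $\mu$ is carried by the range of $Q^*$, (ii) follows.

Approximating $\delta_y-\delta_0$ by elements of $\cS_1$ recovers the law of $\widehat Z(y)$, and $\log|\E e^{i\theta\widehat Z(y)}|=h_\mu(y)\re\Phi(\theta)$. This gives (iii).
\end{proof}

If $E=I$, $B$ is a Euclidean ball and $b=0$, then $Z^\mu_\alpha$ is the L\'evy--Chentsov field \cite[Chapter~8]{ST}. For $\alpha=2$ this is L\'evy's Brownian field. If $E$ is diagonal and its smallest entry is simple, then $\widehat Z$ is a L\'evy process in the corresponding coordinate and is constant in the others.

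\section{Comments on the hypotheses}\label{sec:comments}

\subsection{Condition \eqref{eq:Theta} cannot be dropped}
Take $E=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, $B=[0,1]^2$ and $\beta<1$. Then $Q=I$, $\T=SO(2)$, and every rotation $\Theta$ is a limit point of $\rho^{-K}$ as $\rho\to\infty$. Here
\[
h_\mu(y)=2\int_0^\infty\|\Theta s^{-K}y\|_{\ell^1}\,s\,F(ds).
\]
Condition \eqref{eq:F} allows $sF(ds)$ to be arbitrarily close to the unit mass at $1$, and then $h_\mu$ depends on $\Theta$. By Proposition~\ref{prop:prop}(iii), different subsequences have different limits.

\subsection{Finite perimeter does not suffice in Theorem~\ref{thm:C}}
\begin{Prop}
Let $d\ge2$, $E=I$ and $0<\beta<d-1$. There are a compact set $B$ of finite perimeter with $|\partial B|=0$, a sequence $(\rho,\lambda)$ satisfying $w\to0$ and \eqref{eq:rate}, and $f\in\cD_1$, such that $u^{-1/\gamma}Y_\rho(f)$ is not tight.
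\end{Prop}

\begin{proof}
Choose $\theta$ with $\max\{d-1,d\beta/(d-1)\}<\theta<d$. Let $\rho_k=2^k$ and $\lambda_k=\rho_k^{-\theta}$. Then $u$ and $w$ are negative powers of $\rho_k$, so $w\to0$ and \eqref{eq:rate} holds. With $b_k=\rho_k^{-\theta/\beta}$, we have $n:=u^{1/\gamma}=(\rho_kb_k)^d\to0$.

Take disjoint closed cubes $P_k$ of side $k^{-2}$ that converge to the origin. Let $B$ consist of the origin and, for each large $k$, of the closed balls of radius $b_k$ that are centered in $\rho_k^{-1}\mathbb Z^d$ and contained in $P_k$. Then $|\partial B|=0$ and $\Per(B)\le C\sum_k\rho_k^db_k^{d-1}<\infty$.

Let $f\in\cD_1\setminus\{0\}$ have support of diameter less than $\delta/4$, and let $O$ be a closed ball on which $f$ does not vanish. For $k$ large and $r\in[\delta\rho_k/2,\delta\rho_k]$, at least $ck^{-2d}\rho_k^d$ components of $rB$ lie in $rP_k$ at distance more than $1$ from its boundary. Their volumes are of order $n$, and their centers are at least $\delta/2$ apart. If $z$ is such a center and $x\in O-z$, only this component contributes to $T_rf(x)$, so $|T_rf(x)|\ge cn$. The sets $O-z$ are disjoint. Hence the L\'evy measure of $Y_\rho(f)/n$ has mass at least $ck^{-2d}\rho_k^{d-\theta}\to\infty$ outside a fixed neighborhood of $0$. By \eqref{eq:tight}, the sequence is not tight.
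\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
In Sections \ref{sec:prelim}--\ref{sec:C} we have $\beta<q$, and $\rho$ is large.

\subsection{Preliminary results}\label{sec:prelim}
For a bounded Borel set $S$, let
\[
D_S(h)=|S\triangle(S+h)|,\qquad\omega_S(t)=\sup_{h\in t^EU}D_S(h).
\]
The function $D_S$ is even and subadditive, and $\omega_S$ is nondecreasing. Put
\[
W(r)=r^q\omega_B(1/r),\qquad\text{so that}\qquad\omega_{r^EB}(t)=t^qW(r/t).
\]
The ratio $W(r)/r^q$ is nonincreasing and at most $2v_B$. Let $\|f\|_*=\int(1+|y|)|f(y)|\,dy$. If $\int f=0$, then $T_rf(x)=\int(\ind_{r^EB}(y-x)-\ind_{r^EB}(-x))f(y)\,dy$. Hence, by subadditivity,
\begin{equation}\label{eq:L1}
\|T_rf\|_1\le\int D_{r^EB}(y)|f(y)|\,dy\le CW(r)\|f\|_*,\qquad\|T_rf\|_\infty\le\|f\|_1.
\end{equation}

For lower bounds we fix $f_0=\Delta g_0\in\cD_1$, where $g_0\in C_c^\infty$ and $\int g_0\ne0$. Its Fourier transform $\hat f_0$ has no zero in a punctured neighborhood of the origin. By \eqref{eq:G} we can scale $g_0$ so that $\|f_0\|_1\le1$ and
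\begin{equation}\label{eq:lowphi}
-\re\phi(t)\ge c|t|^\alpha\ge ct^2\qquad\text{for }|t|\le\|f_0\|_1.
\end{equation}

\begin{Lem}\label{lem:W}
(i) $W(r)\ge cr^q\zeta(r)$ for $r\ge1$. If $\Per(B)<\infty$, then $W(r)\asymp r^q\zeta(r)$ for $r\ge1$.

(ii) The following conditions are equivalent:
\[
\text{(a) }\Per_\beta(B)<\infty,\qquad\text{(b) }\int_0^\infty W(r)\frac{dr}{r^{1+\beta}}<\infty,\qquad\text{(c) }\int_0^\infty\|T_rf_0\|_2^2\frac{dr}{r^{1+\beta}}<\infty.
\]
They imply $\beta>q-a$, and they are equivalent to it if $\Per(B)<\infty$.
\end{Lem}

\begin{proof}
(i) If $k$ is the least integer with $k|h|>\operatorname{diam}B$, then $2v_B=D_B(kh)\le kD_B(h)$. Thus $D_B(h)\ge c(|h|\wedge1)$. If $\Per(B)<\infty$, then also $D_B(h)\le C|h|$. Now use \eqref{eq:jordan}.

(ii) The integrals in (b) and (c) always converge at $0$, by \eqref{eq:L1} and $W(r)\le2v_Br^q$. For condition (b), the last sentence of the lemma follows from (i).

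Let $\bar\omega(t)=\int_UD_B(t^Ey)\,dy$. For $y\in U$ and $y'\in\frac12U$,
\[
D_B(t^Ey)\le2D_B(t^Ey')+2D_B(t^E(y/2-y')).
\]
Integrating in $y'$ gives $\omega_B\le C\bar\omega$, so $\omega_B\asymp\bar\omega$. By Fubini's theorem,
\[
\int_0^\infty\bar\omega(1/r)r^{q-\beta-1}dr=\int_\Rd D_B(h)\int_{\tau(h)}^\infty t^{\beta-2q-1}dt\,dh=\frac{2\Per_\beta(B)}{2q-\beta}.
\]
Hence (a) and (b) are equivalent. By \eqref{eq:L1}, (b) implies (c).

Assume (c), first with $\beta\ge q-a$. Let $k_1(\xi)=\int_U|e^{i\ip\xi y}-1|^2dy$ and $k_2=|\hat f_0|^2$, and put
\[
\tilde k_j(\eta)=\int_0^\infty k_j(r^{-E^*}\eta)\,r^{q-\beta-1}dr .
\]
By Plancherel's theorem, $(2\pi)^{-d}\int|\hat\ind_B|^2\tilde k_j$ equals $\int_0^\infty\bar\omega(1/r)r^{q-\beta-1}dr$ for $j=1$, and the integral in (c) for $j=2$. On the unit sphere, $\tilde k_1$ is bounded, because $k_1(\xi)\le C(|\xi|^2\wedge1)$ and $0<q-\beta<2a$. On the same sphere, $\tilde k_2$ is positive and lower semicontinuous, hence bounded below. Also $\tilde k_j(t^{E^*}\eta)=t^{q-\beta}\tilde k_j(\eta)$, and every nonzero orbit meets the sphere. So $\tilde k_1\le C\tilde k_2$, and (b) follows.

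Finally, (c) cannot hold with $\beta<q-a$. It would then hold with $q-a$ in place of $\beta$, and so would (b), contrary to (i).
\end{proof}

\begin{Lem}\label{lem:tail}
Let $\Per_\beta(B)<\infty$ and $\Omega(x)=\int_x^\infty W(r)r^{-1-\beta}dr$. Then
\[
\int_\eps^\infty W(\kappa s)\,F(ds)\le C\kappa^\beta\,\Omega(\kappa\eps)\qquad\text{for all }\kappa>0\text{ and }0\le\eps\le\delta/2.
\]
\end{Lem}

\begin{proof}
On $(\eps,\delta]$, use \eqref{eq:delta}. For $s>\delta$ and $s'\in[\delta/2,\delta]$ we have $W(\kappa s)\le(2s/\delta)^qW(\kappa s')$. As $\int s^qF(ds)<\infty$, the integral over $(\delta,\infty)$ is at most $C$ times the integral over $[\delta/2,\delta]$.
\end{proof}

Call a Borel function $f$ an \emph{atom of size} $L\ge1$ if $|f|\le\ind_{LU}$ and $\int f=0$. Every $f\in\cS_1$ has an expansion, convergent in $L^1$,
\begin{equation}\label{eq:atoms}
f=\sum_{j\ge0}c_jf_j,\qquad f_j\text{ an atom of size }2^j,\qquad 0\le c_j=O(2^{-jk})\ \text{ for every }k.
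\end{equation}
To see this, take the successive differences of the functions $f\ind_{2^jU}-|U|^{-1}\ind_U\int_{2^jU}f$. We discard the terms with $c_j=0$. The sum is finite if $f\in\cD_1$.

The next estimate is the key to the sparse regime.

\begin{Lem}\label{lem:box}
There is a constant $C$ such that, for every atom $f$ of size $L$ and all $r,t>0$,
\[
\int_\Rd\Big(\frac{|T_rf(x)|}{t^q}\wedge1\Big)dx\le CL^{d+1}W(r/t).
\]
\end{Lem}

\begin{proof}
For $t\ge1$ this follows from \eqref{eq:L1} and $t^{-q}W(r)\le W(r/t)$.

Let $t<1$, $S=r^EB$ and $U_t=t^EU\subset U$. Write $T^Sf(x)=\int\ind_S(y-x)f(y)\,dy$, and similarly for other sets. The density $\theta(y)=|S\cap(y+U_t)|/|U_t|$ is continuous with compact support. Put
\[
S_+=\{\theta>1/2\},\qquad S_0=\{\theta=1/2\}.
\]
We have $|S\triangle S_+|\le2\|\ind_S-\theta\|_1\le2\omega_S(t)$. Therefore
\begin{equation}\label{eq:box1}
t^{-q}\|T^Sf-T^{S_+}f\|_1\le CL^dW(r/t).
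\end{equation}

Choose a maximal family $y_1,\dots,y_k\in S_0$ for which the sets $y_i+U_t$ are disjoint. Exactly half of each of these sets lies in $S$, so
\[
\frac k2|U_t|^2=\sum_{i=1}^k\iint_{(y_i+U_t)^2}|\ind_S(y)-\ind_S(y')|\,dy\,dy'\le\int_{2U_t}D_S(h)\,dh\le2^{d+1}|U_t|\,\omega_S(t).
\]
Thus $k\le CW(r/t)$. By maximality, the sets $y_i+2U$ cover $S_0$. If the connected set $LU-x$ does not meet $S_0$, then $\ind_{S_+}$ is constant on it, and $T^{S_+}f(x)=0$ because $\int f=0$. Hence
\[
|\{T^{S_+}f\ne0\}|\le k\,|(L+2)U|\le CL^dW(r/t).
\]
Together with \eqref{eq:box1}, this proves the lemma.
\end{proof}

The two remaining lemmas reduce the limit theorems to geometric statements.

\begin{Lem}\label{lem:dense}
Let $f\in\cS_1$ and let $v>0$ depend on $(\rho,\lambda)$. Suppose that $\lambda\int W\,dF_\rho\le Cv$ and that, for $\Phi\in\{\phi,\psi\}$,
\begin{equation}\label{eq:IPhi}
\frac\lambda v\int_0^\infty g_\Phi(r)\,F_\rho(dr)\to I_\Phi(f),\qquad\text{where }g_\Phi(r)=\int_\Rd\Phi(T_rf(x))\,dx .
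\end{equation}
Then $\Psi_\rho(f)\to cI_\phi(f)$ if $v\to c$, and $\Psi_\rho(v^{-1/\alpha}f)\to I_\psi(f)$ if $v\to\infty$. Moreover $|I_\Phi(f)|\le C\|f\|_*$ when $\|f\|_1\le1$.
\end{Lem}

\begin{proof}
The first claim is immediate from \eqref{eq:Psi}, and the last from \eqref{eq:L1}. If $v\to\infty$, then \eqref{eq:G} gives $|v\phi(v^{-1/\alpha}t)-\psi(t)|\le o(1)|t|$ uniformly for $|t|\le\|f\|_1$. By \eqref{eq:L1}, $\Psi_\rho(v^{-1/\alpha}f)$ then differs by $o(1)$ from the left side of \eqref{eq:IPhi} with $\Phi=\psi$.
\end{proof}

For $n>0$, the effect of the balls of radius at least $1$ is measured by the subadditive functional
\[
R_n(f)=\lambda\int_1^\infty\!\!\int_\Rd\Big(\frac{|T_rf(x)|}n\wedge1\Big)dx\,F_\rho(dr).
\]

\begin{Lem}\label{lem:sparse}
Let $0<\beta<q$, $u\to0$, $n=u^{1/\gamma}$ and $f\in\cS_1$. If $R_n(f)\to0$, then $\Psi_\rho(f/n)\to\Psi_{Z^{(1)}_\gamma}(f)$.
\end{Lem}

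\begin{proof}
As in \cite{BDW}, since $\int T_rf=0$, we may replace $\phi$ in \eqref{eq:Psi} by
\begin{equation}\label{eq:phitilde}
\tilde\phi(t)=\E e^{itM}-1,\qquad|\tilde\phi(t)|\le C(|t|\wedge1).
\end{equation}
The radii $r>1$ then contribute $O(R_n(f))$. For $r\le1$, substitute $r=ts$ with $t=n^{1/q}=\rho\lambda^{1/\beta}\to0$. Their contribution is
\[
\int_0^{1/t}\!\!\int_\Rd\tilde\phi\Big(s^q\int_Bf(x+(ts)^Ez)\,dz\Big)\,dx\ \lambda^{1+1/\beta}p(\lambda^{1/\beta}s)\,ds .
\]
The integrand tends to $C_\beta\tilde\phi(v_Bs^qf(x))s^{-1-\beta}$. By \eqref{eq:delta} and $ts\le1$, it is bounded for every $k$ by a constant times $\big(s^q(1+|x|)^{-k}\wedge1\big)s^{-1-\beta}$. This bound is integrable when $k\gamma>d$. We conclude by dominated convergence and the formula
\[
\int_0^\infty(e^{i\theta s^q}-1)s^{-1-\beta}ds=q^{-1}\Gamma(-\gamma)(-i\theta)^\gamma,\qquad\theta\in\R.\qedhere
\]
\end{proof}

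The limits in Lemmas \ref{lem:dense} and \ref{lem:sparse} are continuous at $f=0$; for the latter, note that $|\Psi_{Z^{(1)}_\gamma}(f)|\le C\int|f|^\gamma$. By Theorem~\ref{thm:levy}, convergence in $\cS_1'$ follows once the hypotheses of the relevant lemma are checked for every $f\in\cS_1$.

\subsection{Dense, intermediate and sparse regimes}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The statements about $q-a$ are in Lemma~\ref{lem:W}. Let $\Per_\beta(B)<\infty$ and $f\in\cS_1$. The function $\Omega$ is bounded and vanishes at infinity.

For (i) and (ii), we apply Lemma~\ref{lem:dense} with $v=u$. For fixed $R\ge0$ and large $\rho$, Lemma~\ref{lem:tail} gives
\[
\rho^{-\beta}\int_R^\infty W\,dF_\rho\le C\,\Omega(R).
\]
On $(0,R]$, the ratio of the density of $\rho^{-\beta}F_\rho$ to $C_\beta r^{-1-\beta}$ tends to $1$ uniformly. Since $|g_\Phi|\le CW$, \eqref{eq:IPhi} holds with $I_\Phi(f)=C_\beta\int_0^\infty g_\Phi(r)r^{-1-\beta}dr$.

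For (iii), let $n=u^{1/\gamma}$, expand $f$ as in \eqref{eq:atoms}, and put $t_j=(n/c_j)^{1/q}$. Then $\lambda(\rho/t_j)^\beta=c_j^\gamma$. Lemma~\ref{lem:box}, followed by Lemma~\ref{lem:tail} with $\kappa=\rho/t_j$ and $\eps=1/\rho$, gives
\[
R_n(f)\le C\sum_j2^{j(d+1)}\lambda\int_{1/\rho}^\infty W(\rho s/t_j)\,F(ds)\le C\sum_j2^{j(d+1)}c_j^\gamma\,\Omega(1/t_j).
\]
Each $t_j$ tends to $0$, and $\sum_j2^{j(d+1)}c_j^\gamma<\infty$. Hence $R_n(f)\to0$, and Lemma~\ref{lem:sparse} applies.

Conversely, let $\Per_\beta(B)=\infty$. By Lemma~\ref{lem:W}, $\Xi(\rho):=\int_0^{\delta\rho}\|T_rf_0\|_2^2\,r^{-1-\beta}dr\to\infty$. Put $n'=\max\{1,u^{1/\alpha}\}$. By \eqref{eq:delta} and \eqref{eq:lowphi}, for $0<\theta\le1$,
\[
-\re\Psi_\rho(\theta f_0/n')\ge c\,\theta^\alpha(u\wedge1)\,\Xi(\rho).
\]
The right side tends to infinity in the dense and intermediate regimes, and also for the sparse choice $u=\Xi(\rho)^{-1/2}$. So $Y_\rho(f_0)/n'$ is not tight. In each case the normalization in the theorem is $O(n')$, which finishes the proof.
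\end{proof}

\subsection{Half-space regimes}
Let $\Per(B)<\infty$ and $f\in\cS_1$, and let $\Phi:\R\to\mathbb C$ be $C^1$ with $\Phi(0)=0$. For a $d\times d$ matrix $A$, define
\[
\chi_Af(z)=\int_\Rd\ind_B(z+Ay)f(y)\,dy,\qquad\Lambda(A)=\int_{\partial^*B}\int_\R\Phi\big(Hf(A^*\nu(z),t)\big)\,dt\,\cH(dz).
\]
Note that $T_rf(x)=\chi_{r^{-E}}f(-r^{-E}x)$.

\begin{Lem}\label{lem:blow}
The function $\Lambda$ is Lipschitz and positively homogeneous of degree one, and
\[
\int_\Rd\Phi(\chi_Af(z))\,dz=\Lambda(A)+o(\|A\|)\qquad\text{as }A\to0.
\]
If $f=f_0$ and $\Phi(t)=t^2$, then $\Lambda(A)\ge c\|A\|$ for all $A$.
\end{Lem}

\begin{proof}
The functions $\chi_Af$ and $Hf$ take values in $[-\|f\|_1,\|f\|_1]$, where $\Phi$ is Lipschitz. They vanish for $A=0$ and $\xi=0$ respectively, and
\[
\|\chi_Af-\chi_{A'}f\|_1\le C\|A-A'\|\,\|f\|_*,\qquad\int_\R|Hf(\xi,t)-Hf(\xi',t)|\,dt\le|\xi-\xi'|\,\|f\|_* .
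\]
Hence $\Lambda$ and the functions $\Lambda_\eps(A)=\eps^{-1}\int\Phi(\chi_{\eps A}f)$, $\eps>0$, are Lipschitz with a common constant. Homogeneity follows by rescaling $t$. The expansion says that $\Lambda_\eps\to\Lambda$ uniformly on $\{\|A\|=1\}$, so it suffices to prove pointwise convergence on the dense set of invertible matrices. Replacing $f$ by $|\det A|^{-1}f(A^{-1}\cdot)$, we may take $A=I$.

Write $f=\operatorname{div}V$ with $V$ Schwartz, $\Phi(t)=t\Phi_1(t)$ with $\Phi_1$ continuous, and $\chi_\eps=\chi_{\eps I}f$. The Gauss--Green formula gives
\[
\chi_\eps(x)=\eps^{1-d}\int_{\partial^*B}\Big\langle V\Big(\frac{z-x}\eps\Big),\nu(z)\Big\rangle\,\cH(dz).
\]
We insert this in the first factor of $\chi_\eps\Phi_1(\chi_\eps)$ and substitute $x=z-\eps y$:
\[
\Lambda_\eps(I)=\int_{\partial^*B}\int_\Rd\ip{V(y)}{\nu(z)}\,\Phi_1\big(\chi_\eps(z-\eps y)\big)\,dy\,\cH(dz).
\]
By \eqref{eq:DG},
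\[
\chi_\eps(z-\eps y)=\int\ind_B(z+\eps(y'-y))f(y')\,dy'\to Hf\big(\nu(z),\ip y{\nu(z)}\big),
\]
and dominated convergence applies. By the divergence theorem, the integral of $\ip V\nu$ over the hyperplane $\{\ip y\nu=t\}$ equals $Hf(\nu,t)$. The limit of the inner integral is therefore $\int_\R\Phi(Hf(\nu(z),t))\,dt$. This shows $\Lambda_\eps(I)\to\Lambda(I)$.

For the last claim it suffices, by compactness, to show that $\Lambda(A)>0$ when $A\ne0$. If $\xi\ne0$, then $Hf_0(\xi,\cdot)$ is not almost everywhere zero, because its derivative has Fourier transform $\theta\mapsto\hat f_0(\theta\xi)$. And $A^*\nu$ cannot vanish $\cH$-almost everywhere. Otherwise $\ind_B$ would have zero derivative in a direction $Ay\ne0$, which is impossible for a bounded set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We apply Lemma~\ref{lem:dense} with $v=w$. By Lemma~\ref{lem:blow} and \eqref{eq:jordan},
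\begin{equation}\label{eq:gasym}
g_\Phi(r)=r^{q-a}(1+\log r)^{\ell-1}\big(\Lambda(r^{-K}Q)+o(1)\big)\qquad\text{as }r\to\infty.
\end{equation}
Also $|g_\Phi|\le CW$. By Lemma~\ref{lem:W}(i) and $W(r)\le Cr^q$, we have for all $s>0$ and $\rho\ge e$
\begin{equation}\label{eq:dom}
W(\rho s)\le C\rho^{q-a}(\log\rho)^{\ell-1}\,s^{q-a}(1+\log_+s)^{\ell-1}.
\end{equation}

Let $\beta<q-a$. The right side of \eqref{eq:dom} is $F$-integrable. Dominated convergence, \eqref{eq:gasym} and \eqref{eq:Theta} give
\[
\frac\lambda w\int_0^\infty g_\Phi(\rho s)\,F(ds)\to\int_0^\infty\Lambda(\Theta s^{-K}Q)\,s^{q-a}F(ds)=\int_\T\Lambda(AQ)\,\pi(dA).
\]

Let $\beta=q-a$, and fix $\eta\in(0,\delta]$. The radii $r\le1$ contribute $O((\log\rho)^{-\ell})$ to the left side of \eqref{eq:IPhi}. By \eqref{eq:dom}, the radii $r>\eta\rho$ contribute $O(1/\log\rho)$. Substitute $r=e^x$ in the remaining part. Up to an error of at most $C\sup_{s\le\eta}|s^{1+\beta}p(s)-C_\beta|+o(1)$, it equals
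\[
\frac{C_\beta}{(\log\rho)^\ell}\int_0^{\log(\eta\rho)}(1+x)^{\ell-1}\Lambda(e^{-xK}Q)\,dx .
\]
By the Kronecker--Weyl theorem, the averages of $\Lambda(e^{-xK}Q)$ over $[0,X]$ converge, as $X\to\infty$, to the Haar average of $\Lambda(AQ)$. After an integration by parts, the last display therefore tends to $\int_\T\Lambda(AQ)\,\pi(dA)$. Now let $\eta\to0$.

In both cases \eqref{eq:IPhi} holds with
\[
I_\Phi(f)=\int_\T\Lambda(AQ)\,\pi(dA)=\iint\Phi(Hf(\xi,t))\,dt\,\mu(d\xi).
\]
The same upper bounds apply to $W$ in place of $g_\Phi$. Lemma~\ref{lem:W}(i) and \eqref{eq:delta} give a matching lower bound, so that
\begin{equation}\label{eq:w}
cw\le\lambda\int_{\sqrt\rho}^{\delta\rho}W\,dF_\rho\le\lambda\int_0^\infty W\,dF_\rho\le Cw .
\end{equation}
Lemma~\ref{lem:dense} now gives (i) and (ii). By \eqref{eq:lowphi} and the last claim of Lemma~\ref{lem:blow}, $\re I_\Phi(f_0)<0$. So the limits are not deterministic.
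\end{proof}

\subsection{Sparse regime below the threshold}\label{sec:C}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $w/u\to\infty$, we have $u\to0$. Let $f$ be an atom of size $L$, and let $r\ge1$. If $T_rf(x)\ne0$, then the connected set $r^{-E}(LU-x)$ meets $\partial B$. By \eqref{eq:M}, the $\eps$-neighborhood of $\partial B$ has measure at most $C(\eps+\eps^d)$ for all $\eps>0$. Thus
\[
|\{T_rf\ne0\}|\le CL^dr^q\|r^{-E}\|\le CL^dW(r).
\]
Combining this with \eqref{eq:L1}, \eqref{eq:atoms} and \eqref{eq:w}, we obtain for all $f\in\cS_1$ and $n>0$
\begin{equation}\label{eq:Rn}
R_n(f)\le Cw\sum_j2^{j(d+1)}\Big(\frac{c_j}n\wedge1\Big).
\end{equation}

\emph{Convergence in (i).} Let $\beta>0$ and $n=u^{1/\gamma}$. If $f\in\cD_1$, the sum in \eqref{eq:Rn} has finitely many terms, so $R_n(f)\to0$. If $f\in\cS_1$, then $R_n(f)\le C_\eta wn^{-\eta}$ for every $\eta\in(0,1]$. Under \eqref{eq:rate} this tends to $0$ for small $\eta$. In both cases Lemma~\ref{lem:sparse} applies.

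\emph{Necessity of \eqref{eq:rate}.} Let $\beta>0$ and suppose that \eqref{eq:rate} fails. Put $L=1/w\to\infty$. Along a subsequence, $\log L=o(\log(1/u))$. As $\log(1/u)=\log L+O(\log\rho)$, we also have $L=\rho^{o(1)}$ there. Let
\[
f_\rho=nL^{-d}f_0(\cdot/L).
\]
Since $nL^k\to0$ for every $k$, we have $f_\rho\to0$ in $\cS_1$. On the other hand, $Lr^{-E}\to0$ uniformly for $r\ge\sqrt\rho$. By \eqref{eq:lowphi}, Lemma~\ref{lem:blow}, Lemma~\ref{lem:W}(i) and \eqref{eq:w},
\[
-\re\Psi_\rho(f_\rho/n)\ge c\lambda\int_{\sqrt\rho}^\infty r^q\|\chi_{Lr^{-E}}f_0\|_2^2\,F_\rho(dr)\ge cL\lambda\int_{\sqrt\rho}^\infty W\,dF_\rho\ge cLw=c .
\]
So $Y_\rho(f_\rho)/n$ does not tend to $0$ in probability.

Realize all the $Y_\rho$ on one probability space. We have shown that the continuous linear maps $f\mapsto Y_\rho(f)/n$, from the Fr\'echet space $\cS_1$ to $L^0(\mathbb P)$, are not equicontinuous. The bounded subsets of $L^0(\mathbb P)$ are the tight ones. By the Banach--Steinhaus theorem \cite[Theorem~2.6]{Ru}, there is $f\in\cS_1$ for which $Y_\rho(f)/n$ is not tight. This completes (i).

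\emph{Part (ii) for $\beta>0$.} Suppose that $Y_\rho/n'$ converges to a nonzero field $Z'$. By density, $Z'(f)$ is not almost surely zero for some $f\in\cD_1$. As $Y_\rho(f)/n$ converges, $n'/n$ is bounded. Then $Y_\rho(f)/n$ is tight for all $f\in\cS_1$, contrary to the previous step.

\emph{Part (ii) for $\beta\le0$.} Let $f\in\cD_1\setminus\{0\}$ be such that $Y_\rho(f)/n'$ is tight. By density, it suffices to show that this variable tends to $0$. For $r\le1$, the function $T_rf$ is $O(r^q)$ and is supported in a fixed compact set. So \eqref{eq:phitilde}, \eqref{eq:Rn} and \eqref{eq:delta} give, for fixed $\theta$,
\[
|\Psi_\rho(\theta f/n')|\le Cw+Cu\int_0^1\Big(\frac{r^q}{n'}\wedge1\Big)\frac{dr}{r^{1+\beta}} .
\]
If $\beta<0$, this tends to $0$. If $\beta=0$, the last term is at most $Cu(1+\log_+(1/n'))$. For small $r$ we have $|T_rf|\ge cr^q$ on a fixed ball. Hence the L\'evy measure of $Y_\rho(f)/n'$ gives $\{|x|>R\}$ a mass of at least $cu(\log(1/n')-C_R)$, with $c$ independent of $R$. By \eqref{eq:tight} and $u\to0$, this forces $u\log_+(1/n')\to0$, as required.
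\end{proof}

\subsection{Zoom-out regimes and the classification}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
The limit exponents are bounded by $C\|f\|_\alpha^\alpha$ and $C\|f\|_1$, so they are continuous at $0$. For $f\in\cS$, the function $\bar f_r=T_rf/(v_Br^q)$ is an average of translates of $f$. Its $L^1$, $L^\alpha$ and $L^\infty$ norms are at most those of $f$, and $\|\bar f_r\|_\infty\le Cr^{-q}$. Also $\bar f_r\to f$ in $L^1$ as $r\to0$.

(i) Let $h(v,r)=v^{-\alpha}\int\phi(v\bar f_r(x))\,dx$. By \eqref{eq:G} and the facts above,
\[
\lim_{(v,r)\to(0,0)}h(v,r)=\int\psi(f(x))\,dx,\qquad|h(v,r)|\le C\big(1\wedge v^{1-\alpha}\wedge r^{(1-\alpha)q}\big).
\]
With $n=v_B\rho^q(\lambda\Sigma)^{1/\alpha}$, we have
\[
\Psi_\rho(f/n)=\int_0^\infty h\big((\lambda\Sigma)^{-1/\alpha}s^q,\rho s\big)\,\frac{s^{\alpha q}F(ds)}\Sigma .
\]
Fix $\eta\in(0,1)$. As $s_*\to\infty$, the mass of $(0,\eta s_*]$ under $\Sigma^{-1}s^{\alpha q}F(ds)$ tends to $1$, and that of $(\eta s_*,s_*]$ tends to $0$. On $(0,\eta s_*]$ the arguments of $h$ are at most $C\eta^q$ and $\eta$. Letting $\eta\to0$, we see that the integral over $(0,s_*]$ tends to $\int\psi(f)$.

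If $\beta>\alpha q$, the mass of $(s_*,\infty)$ tends to $0$. If $\beta=\alpha q$, then on that interval $|h|\le C\Sigma^{1-1/\alpha}(s/s_*)^{(1-\alpha)q}$, for either value of $s_*$. Its contribution is thus $O(\Sigma^{-1/\alpha})$, which tends to $0$.

(ii) We have $\Psi_\rho(\rho^{-q}f)=\lambda\iint\phi(v_Bs^q\bar f_{\rho s}(x))\,dx\,F(ds)$. Since $\phi$ is Lipschitz, the inner integral is at most $Cs^q$ in modulus and converges to $\int\phi(v_Bs^qf)$. Dominated convergence applies.

(iii) The mean number of balls meeting a given compact set is at most $C\lambda\int(1+r^q)F_\rho(dr)$, which tends to $0$. So for compactly supported $f$, the variable $Y_\rho(f)$ equals the constant $-\E X_\rho(f)$ with probability tending to one. Such functions are dense in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
The cases with $q<\beta<\alpha q$ and $\lambda\to\infty$ are those of \cite[Theorem~3.11]{BDW}. Its assumptions on $B$ follow from \eqref{eq:M} after a translation, which does not change the law of $Y_\rho$. The other cases are Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C} and \ref{thm:D}. None of the limits is zero, since each exponent has negative real part at $f_0$.

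Let $Y_\rho/n'\weakto Z'$ with $Z'$ not deterministic. Pass to a subsequence along which $\lambda$, $u$ and, where defined, $w$ converge in $[0,\infty]$, and $\rho^{-K}$ converges in $\T$. By Theorems \ref{thm:C}(ii) and \ref{thm:D}(iii), it falls under one line of the table, so $Y_\rho/n\weakto Z\ne0$. Along a further subsequence, $n/n'$ has a limit $\kappa\in[0,\infty]$. Tightness of $Y_\rho(f_0)/n'$ excludes $\kappa=\infty$, and $Z'\ne0$ excludes $\kappa=0$. Hence $Z'$ has the law of $\kappa Z$.
\end{proof}

\end{document}
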